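\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oX}{\overline{X}}
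\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Ext}{Ext}

\title{Explicit crystallization thresholds for maximal hard-core models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a maximal hard-core model crystallizes as soon as its contour energies satisfy one explicit inequality, and that every periodic Gibbs measure is then a mixture of the crystalline ones. It follows that the crystallization theorem of Barg, He, and Wang holds without its screening assumption, with an inverse temperature threshold more than six times smaller. For maximal independent sets of $\Z^2$, we show that there are exactly ten extremal periodic Gibbs measures at every activity $u\le10^{-5}$; the previously known range was $u\le e^{-22725}$. For $\Z^d$ with $2d+1$ prime, we lower the threshold for $\ln(1/u)$ from superexponential in $d$ to $O(d^2\ln d)$.
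\end{abstract}
\maketitle

\section{Introduction}

In the maximal hard-core model, a maximal independent set $I$ of a graph receives the weight $u^{|I|}$, where $u>0$ is the activity. Maximality keeps the density away from zero, so the model can order when $u$ is small as well as when it is large. Wang, Barg, and Kashyap proved this for the square lattice \cite{WBK} and the triangular lattice $\bA_2$ \cite{BKW}.

Barg, He, and Wang \cite{BHW} placed these results in a general framework, building on the volume allocations of He \cite{He}. Their main result \cite[Theorem~4.2]{BHW} establishes crystallization under an optimization assumption, a screening assumption, and explicit conditions on the inverse temperature $\beta$. For $\Z^2$ at low activity, where $u=e^{-\beta}$, these conditions give $\beta\ge22725$. We know of no better bound, and \cite{BHW} poses the improvement of its estimates as an open problem.

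Our first goal is to strengthen the general theorem. Theorem~\ref{thm:main} derives crystallization from a single summability condition, which leaves the definition of contours open. The same condition yields the classification of all periodic Gibbs measures, a conclusion known for unspecified large $\beta$ from the work of Zahradn\'ik \cite{Z} (see \cite{MSS2} for hard constraints). For the contours of \cite{BHW}, we find that the screening assumption and the sign condition on the chemical potentials can be dropped, and that the threshold can be divided by more than six (Corollary~\ref{cor:general}). The proof combines the parametric contour models of Pirogov and Sinai \cite{PS}, truncation as in \cite{Z}, and the cluster expansion of Koteck\'y and Preiss \cite{KP}. It is arranged so that almost all the energy of a contour remains available to offset its entropy.

Our second goal is to bound that entropy efficiently, and most of the gain comes from this step. On $\Z^2$, we identify maximal independent sets with tilings by five polygons and count the contours of these tilings directly. The threshold drops from $22725$ to $5\ln10<11.52$ (Theorem~\ref{thm:Z2}). On $\bA_2$, and on $\Z^d$ with $2d+1$ prime, we encode a contour by its multiply dominated sites. For $\Z^d$ this gives a threshold of order $d^2\ln d$, whereas the conditions of \cite{BHW} require more than $\lfloor(2d+1)/3\rfloor^d$ (Theorem~\ref{thm:prime}). All numerical estimates can be checked by hand. We do not claim that the thresholds are optimal, and we do not treat models with infinitely many perfect configurations.

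\section{The model}

Let $d\ge2$, let $\bL\subset\R^d$ be a full-rank lattice, and let $\bG$ be a finite union of its translates. Fix finitely many bounded tiles $T_i\subset\R^d$ with arbitrary real chemical potentials $\mu_i$. A \textbf{particle} $x=(v,i)$ sits at the site $v\in\bG$, covers $v+T_i$, and has $\mu_x:=\mu_i$. A hard-core configuration is a set of particles at distinct sites whose tiles have disjoint interiors. Let $\Omega$ be the compact space of hard-core configurations that are \textbf{maximal} under inclusion, and write $X_\Lambda$ for the particles of $X$ with sites in $\Lambda\subset\R^d$.

The formal Hamiltonian is $H(X):=-\sum_{x\in X}\mu_x$. A Gibbs measure is a probability measure on $\Omega$ whose conditional laws on bounded regions are proportional to $e^{-\beta H}$. A configuration or measure is \textbf{periodic} if it is invariant under a full-rank sublattice of $\bL$. Maximal independent sets at activity $u=e^{-\beta}$ correspond to a single tile with $\mu=-1$.

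\begin{lemma}[{cf.\ \cite[Lemma~2.13]{BHW}}]\label{lem:glue}
There is $R_0$ such that for all $X,Y\in\Omega$ and $\Lambda\subset\R^d$, some element of $\Omega$ agrees with $X$ on $\Lambda$ and with $Y$ at distance more than $R_0$ from $\Lambda$.
\end{lemma}

\begin{proof}
Let $R_0/3$ exceed the distance between any two conflicting particles. Keep the particles of $X$ within distance $R_0/3$ of $\Lambda$ and those of $Y$ at distance more than $2R_0/3$. Then add particles greedily. By maximality of $X$ and $Y$, none is added in $\Lambda$ or beyond distance $R_0$.
\end{proof}

\subsection{The assumption}

We recall a definition from \cite{BHW,He}.

\begin{definition}
Let $S\subset\R^d$ be $\bL$-invariant, with an $\bL$-invariant locally finite measure $\lambda$. A \textbf{volume allocation} is a family of measurable functions $\phi_x(\cdot\mid X):S\to[0,1]$, for $x\in X\in\Omega$, that vanish beyond a fixed distance from $x$. We require that, $\lambda$-almost everywhere, the family is $\bL$-covariant, is sequentially continuous in $X$, and satisfies $\sum_{x\in X}\phi_x(\cdot\mid X)=1$. Put $v(x\mid X):=\int\phi_x(\cdot\mid X)\,d\lambda$.
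\end{definition}

By dominated convergence, $v(x\mid X)$ is continuous in $X$. If $Y\in\Omega$ is periodic and $G$ is a fundamental parallelepiped of a lattice of its periods, then unfolding the integrals gives \cite[Lemma~2.10]{BHW}
\begin{equation}\label{eq:volume}
\sum_{x\in Y_G}v(x\mid Y)=\lambda(G\cap S).
\end{equation}

\begin{assumption}\label{asm:opt}
There are a volume allocation and a real number $p_*$ such that
\[
g(x\mid X):=p_*v(x\mid X)-\mu_x\ge0\qquad\text{for all }x\in X\in\Omega.
\]
The \textbf{perfect} configurations, those on which $g$ vanishes identically, form a finite nonempty set.
\end{assumption}

This is Assumption~1 of \cite{BHW} without its sign restrictions. Translations permute the perfect configurations, so they are periodic. By \eqref{eq:volume}, they all have the same energy per unit volume.

\subsection{Contour systems}

We will use two kinds of contours, and we first isolate their common properties. Let $\oX^q$, $q\in Q$, be finitely many distinct periodic elements of $\Omega$ with the same energy per unit volume. For each $q$, fix a full-rank lattice $\bK_q\subset\bL$ of periods of $\oX^q$. Partition $\R^d$ into the $\bK_q$-translates of a half-open parallelepiped, called \textbf{$q$-cells}.

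A \textbf{contour system} assigns to each $X\in\Omega$ a closed set $B(X)$ and a locally constant \textbf{label} $\R^d\setminus B(X)\to Q$, subject to three conditions. The first two are:
\begin{enumerate}[label=(C\arabic*)]
\item The assignment has finite range and commutes with the translations in every $\bK_q$, which may permute the $\oX^r$ together with their cells. The set $B(X)$ is a union of $\bL$-translates of $d$-dimensional polytopes from a finite list.
\item $X$ agrees with $\oX^q$ at every site with label $q$, and $\oX^q$ has label $q$ everywhere.
\end{enumerate}

A \textbf{contour} $\gamma$ of $X$ consists of a bounded component $\supp\gamma$ of $B(X)$, the restriction of $X$ to it, and the labels next to it. Since $\R^d$ is simply connected, each component of $\R^d\setminus\supp\gamma$ meets a thin neighborhood of $\supp\gamma$ in a connected set (by the Mayer--Vietoris sequence). It therefore receives a single label. The label of the unbounded component is the \textbf{type} of $\gamma$, and $\cC^q$ is the set of all contours of type $q$. Let $\intr_r\gamma$ be the union of the bounded components with label $r$, and put
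\[
\intr\gamma:=\bigcup_r\intr_r\gamma,\qquad V(\gamma):=\supp\gamma\cup\intr\gamma .
\]
For disjoint supports, the sets $V(\gamma)$ are disjoint or nested. The outermost contours of a family are called \textbf{external}.

A family of contours with disjoint supports is \textbf{locally finite} if each bounded set meets finitely many $V(\gamma)$. It is \textbf{matching} if each component of the complement of the supports gets the same label from all the contours bordering it. Call $X$ \textbf{diluted} if $B(X)$ has no unbounded component and the contours of $X$ form a locally finite family. Then $\Ext(X):=\R^d\setminus\bigcup_\gamma V(\gamma)$ is nonempty, open, and connected. If its label is $q$, we call $X$ \textbf{$q$-diluted}. By (C1), this is a tail event. The last condition is:
\begin{enumerate}[label=(C\arabic*),start=3]
\item Every locally finite matching family is the family of contours of a diluted $X\in\Omega$.
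\end{enumerate}

For $\gamma\in\cC^q$, let $X^\gamma$ be the diluted configuration whose only contour is $\gamma$, and define its \textbf{energy} by $E(\gamma):=H(X^\gamma)-H(\oX^q)$. If $X$ is $q$-diluted with finitely many contours, then erasing innermost contours one at a time shows that $H(X)-H(\oX^q)=\sum_\gamma E(\gamma)$.

\begin{example}[The cell system]\label{ex:cells}
The following contours are the ones used in \cite{BHW}. Take the same cells for all $q$, and let $K^{(j)}$ be the block of $(2j+1)^d$ cells centered at a cell $K$. Choose the cells so large that a particle in $K$ can conflict only with particles in $K^{(1)}$. A cell $K$ is \textbf{$q$-correct} if $X$ agrees with $\oX^q$ on $K^{(1)}$, and \textbf{incorrect} if this holds for no $q$. Correct cells with different labels are at least three cells apart, because the $\oX^q$ differ on every cell. Let $B(X)$ be the union of the closures of the incorrect cells, and give every other point the label of its cell.

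Conditions (C1) and (C2) are clear. For (C3), use the contour data on the supports and $\oX^r$ on the cells labeled $r$. If $K$ lies in a support, the result agrees on $K^{(1)}$ with the configuration from which that contour was taken. If $K$ has label $r$, it agrees on $K^{(1)}$ with $\oX^r$. Hence it is maximal and has the prescribed contours.

Let $k(\gamma)$ be the number of incorrect cells of $\gamma\in\cC^q$. Then $k(\gamma)\ge3^d$. Indeed, if $X^\gamma\ne\oX^q$ on $K$, no cell of $K^{(1)}$ is $q$-correct. Each of the $3^{d-1}$ parallel rows through $K^{(1)}$ then contains at least three incorrect cells.\hfill$\triangleleft$
\end{example}

\subsection{The Peierls condition}

In \cite{BHW,He}, the screening assumption serves to compute the volume allocated to the particles of a contour. Repeating the contour periodically makes this computation unnecessary.

\begin{proposition}\label{prop:peierls}
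Under Assumption~\ref{asm:opt}, the cell system of the perfect configurations satisfies the Peierls condition: there is $\tau>0$ such that $E(\gamma)\ge\tau k(\gamma)$ for every contour $\gamma$.
\end{proposition}

\begin{proof}
We begin with the compactness argument of \cite{HS}. Fix a cell $K$. The sum of $g(x\mid X)$ over $x\in X_{K^{(j)}}$ is continuous in $X$ and nondecreasing in $j$. At each point of the compact set where $K$ is incorrect, it is positive for some $j$. Hence there are $j$ and $\delta>0$ such that it is at least $\delta$ on this whole set.

Given $\gamma\in\cC^q$, let $Y$ be a periodic configuration whose contours are well-separated translates of $\gamma$, one per period. Let $G$ be a block of cells forming one period. Applying \eqref{eq:volume} to both $Y$ and $\oX^q$, we get
\[
E(\gamma)=H(Y_G)-H(\oX^q_G)=\sum_{x\in Y_G}g(x\mid Y)\ge\frac{\delta}{(2j+1)^d}\,k(\gamma).\qedhere
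\]
\end{proof}

All perfect configurations have the same energy in a cell, so $\tau$ has the same meaning here as in \cite{BHW}.

\section{Parameter estimates in Pirogov--Sinai theory}

Fix a contour system. For $A\subset\R^d$, let $|A|$ be its volume and $n_q(A)$ the number of $q$-cells that it meets. For $\gamma\in\cC^q$, put
\[
n(\gamma):=n_q(\supp\gamma),\qquad m(\gamma):=\sum_r n_r(\partial\intr_r\gamma).
\]

\begin{assumption}\label{asm:sum}
We have $E_0:=\inf_\gamma E(\gamma)>0$, and there are $\beta_0>0$ and $0<\theta<\theta'$ such that
\begin{equation}\label{eq:criterion}
\sum_{\gamma\in\cC^q/\bK_q}n(\gamma)\,e^{-\beta_0E(\gamma)+\theta'(2n(\gamma)+m(\gamma))}\le\theta\qquad\text{for every }q\in Q.
\end{equation}
\end{assumption}

The sum runs over translation classes. Each class has exactly $n(\gamma)$ members whose support meets a given $q$-cell. We write $\eta:=\theta'-\theta$.

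\subsection{Contour representation}

Call contour weights $\rho$ \textbf{admissible} if they are invariant under the translations in (C1) and $0<\rho\le e^{-\beta_0E+\eta n}$. For a bounded set $\Lambda$, define recursively
\begin{equation}\label{eq:Z}
Z^q(\Lambda):=\sum_{\Gamma}\prod_{\gamma\in\Gamma}Z(\gamma),\qquad
Z(\gamma):=\rho(\gamma)\prod_rZ^r(\intr_r\gamma).
\end{equation}
Here $\Gamma$ runs over the subsets of $\cC^q$ for which the sets $V(\gamma)$ are disjoint and contained in $\Lambda$. Let $\Omega^q_\Lambda$ be the set of $q$-diluted configurations with all $V(\gamma)\subset\Lambda$. By (C3), $Z^q(\Lambda)$ is the sum over $X\in\Omega_\Lambda^q$ of the product of $\rho$ over the contours of $X$. For $\rho=e^{-\beta E}$, it is the partition function of the finite-volume Gibbs measure $\P^q_\Lambda$ on $\Omega^q_\Lambda$.

Given weights $w\ge0$ on $\cC^q$, let $\Xi^q(\Lambda)$ be the sum of $\prod w(\gamma)$ over all subsets of $\cC^q$ with disjoint supports and all $V(\gamma)\subset\Lambda$. No matching is required. Grouping by external contours gives
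\begin{equation}\label{eq:Xi}
\Xi^q(\Lambda)=\sum_\Gamma\prod_{\gamma\in\Gamma}w(\gamma)\,\Xi^q(\intr\gamma).
\end{equation}
A \textbf{region} is a bounded open set with connected complement. Examples are open cubes, $\intr\gamma$, and $\intr_r\gamma$. For a region $\Lambda$, the conditions $\supp\gamma\subset\Lambda$ and $V(\gamma)\subset\Lambda$ are equivalent.

\begin{theorem}\label{thm:PS}
Under Assumption~\ref{asm:sum}, one can associate with every admissible $\rho$ a number $s$, numbers $a_q\ge0$ with $\min_qa_q=0$, and translation-invariant weights $0\le w\le\rho e^{\theta(n+m)}$, such that:
\begin{enumerate}[label=(\alph*)]
\item $w(\gamma)\,\Xi^q(\intr\gamma)=e^{-a_q|V(\gamma)|}Z(\gamma)$ for every $\gamma\in\cC^q$.
\item For every region $\Lambda$ and every $q$,
\[
\bigl|\ln\Xi^q(\Lambda)-(s-a_q)|\Lambda|\bigr|\le\theta n_q(\partial\Lambda),\qquad
\ln Z^q(\Lambda)\le s|\Lambda|+\theta n_q(\partial\Lambda).
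\]
\item If two admissible weights agree on all contours of diameter at most $L$, then their values of $s$ differ by at most $Ce^{-cL}$, where $C,c>0$ do not depend on the weights or on $L$.
\end{enumerate}
\end{theorem}

\subsection{Cluster expansion}

We use the following theorem of Koteck\'y and Preiss \cite{KP}. Consider countably many polymers with weights $w$ and a reflexive, symmetric incompatibility relation $\not\sim$. Suppose that functions $\alpha,b\ge0$ satisfy
\[
\sum_{\gamma'\not\sim\gamma}|w(\gamma')|e^{\alpha(\gamma')+b(\gamma')}\le\alpha(\gamma)\qquad\text{for all }\gamma.
\]
Then the logarithm of the partition function of any finite set of polymers is a sum of terms $\Phi(M)$ over its subsets $M$. The term $\Phi(M)$ is a continuous function of the weights in $M$, and it vanishes unless $M$ is a cluster, that is, connected under $\not\sim$. Moreover, $\sum_{M\not\sim\gamma}|\Phi(M)|\exp\sum_{\gamma'\in M}b(\gamma')\le\alpha(\gamma)$.

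\begin{lemma}\label{lem:cluster}
Let $\rho$ be admissible, and let $w$ be $\bK_q$-invariant weights on $\cC^q$ with $0\le w\le\rho e^{\theta(n+m)}$. For a $q$-cell $K$, let $\sum^K$ denote a sum over the clusters whose support meets $K$. Then
\begin{equation}\label{eq:KP}
\sideset{}{^K}\sum|\Phi(M)|\exp\Bigl(\eta\sum_{\gamma\in M}n(\gamma)\Bigr)\le\theta .
\end{equation}
The pressure $s_q:=|K|^{-1}\sum^K\Phi(M)/n_q(\supp M)$ satisfies, for every region $\Lambda$,
\begin{equation}\label{eq:surface}
\bigl|\ln\Xi^q(\Lambda)-s_q|\Lambda|\bigr|\le\theta n_q(\partial\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:criterion}, the sum of $we^{(\theta+\eta)n}$ over the contours meeting a given $q$-cell is at most $\theta$. Intersecting supports meet a common $q$-cell. The theorem of \cite{KP} therefore applies with $\alpha=\theta n$ and $b=\eta n$. Adding $K$ as a polymer of weight zero, with $\alpha(K)=\theta$, gives \eqref{eq:KP}.

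Next, $s_q|\Lambda|=\sum_Ks_q|K\cap\Lambda|=\sum_M\chi(M)\Phi(M)$, where $\chi(M)\in[0,1]$ is the average of $|K\cap\Lambda|/|K|$ over the cells meeting $\supp M$. The union of these cells is connected. If none of them meets $\partial\Lambda$, then $\chi(M)$ is the indicator of $\supp M\subset\Lambda$, which is the coefficient of $\Phi(M)$ in $\ln\Xi^q(\Lambda)$. Applying \eqref{eq:KP} to the cells that meet $\partial\Lambda$ proves \eqref{eq:surface}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:PS}}

For $q\in Q$ and $a\ge0$, define weights on $\cC^q$ by induction on $|V(\gamma)|$:
\begin{equation}\label{eq:trunc}
w_a(\gamma):=\min\Bigl\{\frac{e^{-a|V(\gamma)|}Z(\gamma)}{\Xi^q_a(\intr\gamma)},\ \rho(\gamma)e^{\theta(n(\gamma)+m(\gamma))}\Bigr\},
\end{equation}
where $\Xi^q_a$ is formed with $w_a$. Lemma~\ref{lem:cluster} provides a pressure $s_q(a)$. Each $w_a(\gamma)$ is continuous in $a$, and \eqref{eq:KP} makes the series for $s_q(a)$ converge uniformly. Thus $s_q(a)$ is bounded and continuous. Put
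\[
s:=\max_qs_q(0).
\]
By the intermediate value theorem, there is a least $a_q\ge0$ with $a_q+s_q(a_q)=s$. It is zero for a maximizing $q$. Let $w:=w_{a_q}$ on $\cC^q$. The first estimate in (b) is now \eqref{eq:surface}.

Suppose that (a) holds for all contours inside a region $\Lambda$. Then \eqref{eq:Z} and \eqref{eq:Xi} give $Z^r(\Lambda)\le e^{a_r|\Lambda|}\Xi^r(\Lambda)$ for every $r$, which implies the second estimate in (b) for $\Lambda$. We use this to prove (a) by induction on $|V(\gamma)|$, for all types at once. For $\gamma\in\cC^q$, the induction hypothesis and \eqref{eq:surface} yield
\[
Z(\gamma)\le\rho(\gamma)e^{s|\intr\gamma|+\theta m(\gamma)},\qquad
e^{a_q|V(\gamma)|}\,\Xi^q(\intr\gamma)\ge e^{s|\intr\gamma|-\theta n(\gamma)}.
\]
So the minimum in \eqref{eq:trunc} is attained by its first term. This proves (a) and (b).

In the setting of (c), the two versions of $w_0$ agree on contours of diameter at most $L$. Every other contour has $n(\gamma)$ at least a fixed positive multiple of $L$. By \eqref{eq:KP}, the two values of each $s_q(0)$ differ by at most $Ce^{-cL}$, and so do their maxima.\qed

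\section{Crystallization}

For $\beta\ge\beta_0$, apply Theorem~\ref{thm:PS} to $\rho=e^{-\beta E}$, and call $q$ \textbf{stable} if $a_q=0$. For stable $q$, part (a) gives $Z^q(\Lambda)=\Xi^q(\Lambda)$ for every bounded $\Lambda$. A \textbf{symmetry} of the model is an isometry of $\bG$ that acts on particles and preserves $\Omega$ and $H$.

\begin{theorem}[Crystallization]\label{thm:main}
Suppose that a maximal hard-core model has a contour system satisfying Assumption~\ref{asm:sum}. Then the following hold for every $\beta\ge\beta_0$.
\begin{enumerate}[label=(\roman*)]
\item At least one $q$ is stable.
\item For stable $q$, the measures $\P^q_\Lambda$ converge, as $\Lambda$ exhausts $\R^d$, to a $\bK_q$-invariant extremal Gibbs measure $\P^q$. It is concentrated on $q$-diluted configurations, and every $q$-cell $K$ satisfies
\[
\P^q\bigl(K\not\subset\Ext(X)\bigr)\le e^{-1-(\beta-\beta_0)E_0}.
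\]
In particular, the measures $\P^q$ are mutually singular.
\item Every periodic Gibbs measure is a convex combination of the $\P^q$ with $q$ stable.
\item If $q$ is stable and a symmetry maps $\oX^q$ to $\oX^r$, then $r$ is stable.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. Write $\Lambda_N:=(-N,N)^d$. The constants in the lemmas may depend on the model, on $\beta$, and on the periods of the measure.

\begin{lemma}\label{lem:compare}
There are $R,C$ such that $\E f\le e^{CN^{d-1}}\E^q_{\Lambda_{N+R}}f$ for every Gibbs measure, every $q$, every $N\ge1$, and every function $f\ge0$ of $X_{\Lambda_N}$. Also, $\ln Z^q(\Lambda_N)=s|\Lambda_N|+O(N^{d-1})$ for every $q$.
\end{lemma}

\begin{proof}
Let $Z_N$ be the sum of $e^{-\beta H(\xi)}$ over the restrictions $\xi$ of maximal configurations to $\Lambda_N$. Take $R$ large. By Lemma~\ref{lem:glue} and (C1), each $\xi$ extends to an element of $\Omega^q_{\Lambda_{N+R}}$. It also extends to a configuration agreeing with any prescribed $Y\in\Omega$ outside $\Lambda_{N+R}$. In either case there are $e^{O(N^{d-1})}$ extensions, each with energy $O(N^{d-1})$ in the shell. So both measures give $\xi$ probability $e^{-\beta H(\xi)+O(N^{d-1})}/Z_N$, which proves the first claim.

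The same count gives $\ln Z^q(\Lambda_{N+R})=\ln Z_N+\beta H(\oX^q_{\Lambda_N})+O(N^{d-1})$. This is independent of $q$ up to $O(N^{d-1})$. For stable $q$, the second claim is part of Theorem~\ref{thm:PS}(b).
\end{proof}

\begin{lemma}\label{lem:diluted}
Under a periodic Gibbs measure, the probability that a given unit cube meets a component of $B(X)$ of diameter more than $L$ is at most $Ce^{-cL}$. In particular, $X$ is almost surely diluted.
\end{lemma}

\begin{proof}
Partition $\R^d$ into fundamental parallelepipeds of a lattice that preserves the measure and lies in every $\bK_q$. Let $f_N$ count those contained in $\Lambda_N$ that meet a component of diameter more than $L$. By (C1), $f_N$ depends only on the configuration in $\Lambda_{N+O(L)}$. A contour meets at most $C_1n(\gamma)$ of the parallelepipeds, for some constant $C_1$.

Multiply $\rho(\gamma)$ by $e^{\eta n(\gamma)}$ for every contour of diameter more than $L$. The new weights are admissible; denote their value of $s$ by $s^L$. Apply Jensen's inequality, Lemma~\ref{lem:compare} with a stable $q$, and Theorem~\ref{thm:PS}(b) for both sets of weights. For fixed $L$, this gives
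\[
\frac{\eta}{C_1}\E f_N\le\ln\E e^{\eta f_N/C_1}\le(s^L-s)|\Lambda_N|+O(N^{d-1}).
\]
Divide by $|\Lambda_N|$, let $N\to\infty$, and use Theorem~\ref{thm:PS}(c). This proves the bound, which excludes unbounded components.

If $V(\gamma)$ meets a bounded set $A$ and the diameter of $\gamma$ lies in $(L,L+1]$, then $\supp\gamma$ lies within distance $L+1$ of $A$. Such a contour exists with probability $O(L^de^{-cL})$. The Borel--Cantelli lemma gives local finiteness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is contained in Theorem~\ref{thm:PS}.

\emph{The contour estimate.} Let $q$ be stable. By Theorem~\ref{thm:PS}(a), for $V(\gamma)\subset\Lambda$,
\[
\P^q_\Lambda(\gamma\text{ is an external contour})
=w(\gamma)\frac{Z^q(\intr\gamma)\,Z^q(\Lambda\setminus V(\gamma))}{Z^q(\Lambda)}\le w(\gamma).
\]
The set $V(\gamma)$ meets at most $n(\gamma)^2$ of the $q$-cells. Indeed, every row of cells meeting $V(\gamma)$ meets $\supp\gamma$, and by connectedness $V(\gamma)$ spans at most $n(\gamma)$ positions along the rows. Since $n\le e^{\theta n}/(e\theta)$, condition \eqref{eq:criterion} gives
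\begin{equation}\label{eq:peierlsbound}
\sum_{\gamma\in\cC^q:\,V(\gamma)\cap K\ne\varnothing}w(\gamma)
\le\frac1{e\theta}\sum_{\gamma\in\cC^q/\bK_q}n(\gamma)w(\gamma)e^{\theta n(\gamma)}
\le e^{-1-(\beta-\beta_0)E_0}.
\end{equation}

\emph{Convergence.} Fix a bounded set $A$, and consider the external contours with $V(\gamma)\cap A\ne\varnothing$. By \eqref{eq:peierlsbound}, their largest diameter is tight, uniformly in $\Lambda$. The probability that they form a given family $\Gamma$ inside $\Lambda$ is
\[
\frac{\Xi^q(\Lambda\setminus A')}{\Xi^q(\Lambda)}\prod_{\gamma\in\Gamma}Z(\gamma),\qquad
A':=A\cup\bigcup_{\gamma\in\Gamma}V(\gamma).
\]
The ratio equals $\exp(-\sum\Phi(M))$, summed over the clusters in $\Lambda$ for which some $V(\gamma)$ meets $A'$. Such a cluster with $\sum_{\gamma\in M}n(\gamma)=j$ meets a cell within distance $O(j)$ of $A'$. By \eqref{eq:KP}, the sum converges absolutely as $\Lambda$ exhausts $\R^d$. Given $\Gamma$, the law of $X_A$ does not depend on $\Lambda$. Hence $\P^q_\Lambda$ has a limit $\P^q$, the same for every exhaustion and therefore $\bK_q$-invariant.

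The presence of a given contour is a local event. By tightness, $\P^q$ is concentrated on $q$-diluted configurations and satisfies the bound in (ii). It is a Gibbs measure, because membership in $\Omega^q_{\Lambda_N}$ is unaffected by changes deep inside $\Lambda_N$.

\emph{Extremality.} Let $\P$ be any Gibbs measure concentrated on $q$-diluted configurations, where $q$ is arbitrary for now. Obtain $U_N$ from $\Lambda_N$ by removing $V(\gamma)$ for each external contour with $V(\gamma)\not\subset\Lambda_N$. Condition on these contours and on everything they enclose. By (C3) and the Gibbs property, the remaining contours have law $\P^q_{U_N}$. Almost surely, $U_N$ eventually contains any given bounded set. So if $q$ is stable, then $\P=\P^q$. In particular, conditioning $\P^q$ on a tail event of positive probability returns $\P^q$. Thus $\P^q$ is extremal, and (ii) is proved.

\emph{Completeness.} By Lemma~\ref{lem:diluted}, a periodic Gibbs measure is a mixture of periodic Gibbs measures $\P$, each concentrated on $q$-diluted configurations for one $q$. By the previous paragraph, it suffices to show that this $q$ is stable. Lemma~\ref{lem:diluted} shows that $U_N\supset\Lambda_{N-\sqrt N}$ with probability tending to one. On this event, Theorem~\ref{thm:PS} and Lemma~\ref{lem:compare} give
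\[
\E^q_{U_N}e^{a_q|\Ext(X)\cap U_N|}=\frac{e^{a_q|U_N|}\,\Xi^q(U_N)}{Z^q(U_N)}
\le\frac{e^{a_q|\Lambda_N|}\,\Xi^q(\Lambda_N)}{Z^q(\Lambda_{N-\sqrt N})}=e^{o(N^d)}.
\]
By Jensen's inequality, $a_q\E|\Ext(X)\cap\Lambda_N|=o(N^d)$. Since $\P$ is periodic and $\Ext(X)$ is nonempty and open, this expectation has order $N^d$. Hence $a_q=0$, which proves (iii).

\emph{Symmetry.} The image of $\P^q$ is an extremal periodic Gibbs measure, so it equals $\P^{r'}$ for a stable $r'$. By (ii), its most likely state at each site is given both by $\oX^r$ and by $\oX^{r'}$. Thus $r=r'$.
\end{proof}

\begin{corollary}\label{cor:general}
Suppose that Assumption~\ref{asm:opt} holds. Let $\tau$ be a Peierls constant of the cell system, and let $\kappa$ be the number of restrictions of maximal configurations to a cell. Then the conclusions of Theorem~\ref{thm:main} hold with
\[
\beta_0=\frac{2+\ln(2\cdot3^d\kappa)}{\tau}.
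\]
\end{corollary}

\begin{proof}
A half-open cell meets a union of closed faces of the grid exactly when that union contains the cell's one included vertex. Therefore $n(\gamma)\le2^dk(\gamma)$. Touching correct cells have equal labels, so the sets $\partial\intr_r\gamma$ are disjoint, and $m(\gamma)\le n(\gamma)$.

In a graph of maximum degree at most $\Delta$, at most $(e\Delta)^{k-1}$ connected $k$-sets contain a given vertex \cite[Lemma~2.1]{BCKL}. A contour is determined by its cells and the configuration on them. Hence there are at most $(e3^d\kappa)^k/k$ classes of contours with $k$ cells. Take $\theta'=2^{-d}/3$ and $\theta=2^{-d}/4$. The sum in \eqref{eq:criterion} is at most
\[
2^d\sum_{k\ge3^d}\bigl(e^23^d\kappa e^{-\beta_0\tau}\bigr)^k=2^{d+1-3^d}\le\theta.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
A cell contained in the exterior of a $q$-diluted configuration is $q$-correct. So the corollary gives the conclusions of \cite[Theorem~4.2]{BHW}, and by (iii) it recovers every measure constructed there. The series in Assumption~3 of \cite{BHW} converges only if
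\[
\beta_0\tau>6\bigl(1+\ln\kappa+2\ln(3^d-1)\bigr).
\]
This is more than six times our requirement, because $2e\,3^d<(3^d-1)^2$.\hfill$\triangleleft$
\end{remark}

\section{Examples}

We now consider maximal independent sets at low activity $u=e^{-\beta}$. Let $\cN$ consist of the origin and its neighbors. The \textbf{excess} of $X\in\Omega$ is the function
\[
f_X:=\one_\cN*\one_X-1\ge0 .
\]
The configurations $\oX^q$ are the perfect codes, those with $f_X=0$. For every contour,
\begin{equation}\label{eq:excess}
\sum_yf_{X^\gamma}(y)=\#\cN\cdot E(\gamma).
\end{equation}
Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\toprule
Lattice & $\beta_0$ from \cite{BHW} & $\beta_0$ here & extremal periodic measures\\
\midrule
$\Z^2$ & $22725$ & $11.52$ & $10$\\
$\bA_2$ & not evaluated & $83$ & $14$\\
$\Z^3$ & not evaluated & $114$ & $56$\\
$\Z^5$ & not evaluated & $299$ & $4224$\\
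$\Z^d$, $p=2d+1$ prime & $>\lfloor p/3\rfloor^d$ (Remark~\ref{rem:prime}) & $p\ln(23(11p)^d)$ & one per stable code\\
\bottomrule
\end{tabular}
\caption{Crystallization holds for all $u\le e^{-\beta_0}$.}\label{tab}
\end{table}

\subsection{The square lattice}

The ten perfect codes of $\Z^2$ are the translates of $\Z(2,1)+\Z(1,-2)$ and of its mirror image. Each is the vertex set of a square grid of side $\sqrt5$. We take the half-open squares of this grid as the $q$-cells, with the same convention for codes that are translates of each other.

\begin{theorem}\label{thm:Z2}
For $0<u\le10^{-5}$, the maximal hard-core model on $\Z^2$ has exactly ten extremal periodic Gibbs measures $\P^q$, and every periodic Gibbs measure is a mixture of them. Under $\P^q$, a given site disagrees with $\oX^q$ with probability at most $e^{-1}(10^5u)^3$.
\end{theorem}

\subsubsection{Five polygons}

The faces of the Delaunay tessellation of $X$ are the convex hulls of the sets $X\cap C$, where $C$ is a circle through at least three points of $X$ with none inside. They tile the plane edge to edge. Delaunay triangulations were used to prove Peierls conditions in \cite{MSS1,WBK,BKW}, and Cranston and Rabern \cite{CR} associate tilings by eight polygons with maximal independent sets of $\bA_2$. We need an exact correspondence for $\Z^2$.

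Consider the following polygons and their images under the isometries of $\Z^2$. The \textbf{cost} of a $j$-gon is $\frac52(j-2)$ minus its area.
\begin{center}\small
\begin{tabular}{llcc}
\toprule
Polygon & vertices & area & cost\\
\midrule
square & $(0,0),(2,1),(1,3),(-1,2)$ & $5$ & $0$\\
wide triangle & $(0,0),(2,0),(1,2)$ & $2$ & $1/2$\\
narrow triangle & $(0,1),(1,0),(2,2)$ & $3/2$ & $1$\\
half-diamond & $(0,0),(2,0),(1,1)$ & $1$ & $3/2$\\
diamond & $(0,0),(1,-1),(2,0),(1,1)$ & $2$ & $3$\\
\bottomrule
\end{tabular}
\end{center}
Edges of length $\sqrt5$, $2$, and $\sqrt2$ are called \textbf{long}, \textbf{straight}, and \textbf{short}.

\begin{lemma}\label{lem:tiling}
The Delaunay tessellation is a bijection from the maximal independent sets of $\Z^2$ to the edge-to-edge tilings by these polygons in which no two half-diamonds share a straight edge.
\end{lemma}

\begin{proof}
The circumcircles of the first three polygons have centers $(\frac12,\frac32)$, $(1,\frac34)$, $(\frac76,\frac76)$ and squared radii $\frac52$, $\frac{25}{16}$, $\frac{25}{18}$. The last two are inscribed in the unit circle about $(1,0)$. Every lattice point in one of these closed disks is a vertex of the polygon or a neighbor of a vertex, apart from the fourth point on the circle of a half-diamond. So a listed polygon with occupied vertices is a Delaunay face, unless it is half of an occupied diamond.

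Let $X\in\Omega$. For $x\in X$, the site $x+(1,1)$ is dominated by another particle within distance $\sqrt5$ of $x$. A closest pair in $X$ therefore spans a long, straight, or short Delaunay edge. It remains to check that a face bordering such an edge is on the list, since we can then pass from face to face. By symmetry, there are three cases.

\emph{The upper side of the edge $(0,0),(2,1)$.} If $(1,2)$ or $(0,2)$ is occupied, the face is a narrow or a wide triangle, respectively. Otherwise, domination of $(1,2)$ forces $(1,3)\in X$. Domination of $(0,2)$ then forces $(-1,2)\in X$, and the face is a square.

\emph{The upper side of the edge $(0,0),(2,0)$.} Domination of $(1,1)$ forces $(1,1)$ or $(1,2)$ to be occupied. The face is a half-diamond or a wide triangle.

\emph{The upper side of the edge $(0,1),(1,0)$.} If $(1,2)$ or $(2,1)$ is occupied, the face is one of two half-diamonds or a diamond. If $(2,2)$ is occupied, it is a narrow triangle. Otherwise, domination of $(1,2)$ and $(2,1)$ forces $(1,3),(3,1)\in X$. This leaves $(2,2)$ undominated, which is impossible.

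Conversely, let $X$ be the vertex set of a tiling as in the statement. Every lattice point of a listed polygon is a vertex or a neighbor of one, so $X$ is dominating. If a unit coordinate vector points from a vertex into a listed polygon or along its boundary, then its endpoint lies in the polygon and is not a vertex. So $X$ is independent. By the first paragraph, the tiling is its Delaunay tessellation.
\end{proof}

Let $B(X)$ be the union of the closed faces other than squares. Each square belongs to the grid of exactly one $\oX^q$, and squares sharing an edge belong to the same grid. This defines the labels, and (C1) and (C2) hold. In a matching family, a component labeled $r$ has its boundary in the grid of $\oX^r$ and can be filled with squares of that grid. Lemma~\ref{lem:tiling} then gives (C3).

Write $\cE$ for the total cost of a set of faces. Then
\begin{equation}\label{eq:cost}
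\cE(\gamma)=5E(\gamma).
\end{equation}
To see this, compare $X^\gamma$ with $\oX^q$ in a large block of squares. The total areas agree, and by summing angles, each additional vertex raises $\sum(j-2)$ by two.

By symmetry, we may take $\oX^q=\bK_q=\Z(2,1)+\Z(1,-2)$. The \textbf{roots} are the narrow triangle $(1,0),(2,1),(3,-1)$ and the wide triangle $(1,0),(1,-2),(3,-1)$.

\begin{lemma}\label{lem:root}
Every $\gamma\in\cC^q$ has a $\bK_q$-translate containing both roots. Moreover,
\[
\cE(\gamma)\ge15,\qquad n(\gamma)\le6\,\cE(\gamma),\qquad m(\gamma)\le4\,\cE(\gamma).
\]
\end{lemma}

\begin{proof}
The set $\oX^q\setminus X^\gamma$ is finite and nonempty. Choose its element $i(2,1)+j(1,-2)$ with $i+j$ largest, and translate it to the origin. Then $(2,1)$, $(1,-2)$, and $(3,-1)$ are occupied. All four neighbors of $(1,0)$ are vacant, so $(1,0)$ is occupied and both roots are faces.

The particle $(1,0)$ is not in $\oX^q$. Its neighbors $(1,1)$, $(2,0)$, and $(1,-1)$ are already dominated by $\oX^q\cap X^\gamma$, so it contributes three to the total excess. Rotating the argument gives such a particle in each of the four nontrivial cosets of $\bK_q$. By \eqref{eq:excess} and \eqref{eq:cost}, $\cE(\gamma)\ge12$. As a multiple of five, it is at least $15$.

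Let $\gamma$ have $F$ faces. One of them is a narrow triangle, so $F\le2\cE(\gamma)-1$. Each face has diameter at most $\sqrt5$ and thus meets at most four half-open $q$-cells. Order the faces so that each after the first touches an earlier one. This gives $n(\gamma)\le3F+1\le6\cE(\gamma)$.

Finally, $\partial\intr_r\gamma$ is a subgraph of the grid of $\oX^r$ with all degrees at least two. The number of $r$-cells it meets is its number of vertices, which is at most its number of edges. These edges are long sides of faces of $\gamma$, and each face has at most two. Hence $m(\gamma)\le2F\le4\cE(\gamma)$.
\end{proof}

\subsubsection{Counting contours}

\begin{proposition}\label{prop:count}
We have $\sum_{\gamma\in\cC^q/\bK_q}0.16^{\cE(\gamma)}\le0.018$.
\end{proposition}

A \textbf{patch} is a maximal set of faces, other than squares, that is connected across straight and short edges. Two wide triangles can form a \textbf{wide rhombus}, and two narrow triangles a \textbf{narrow rhombus}. Every other patch contains a half-diamond or a diamond and is called \textbf{complex}.

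Number the eight long directions counterclockwise, so that $(2,1)$ has number $0$ and $(1,2)$ has number $1$. The \textbf{size} of a sector between long directions is the number of steps between them. A \textbf{corner} of a patch is a sector of it at a vertex, bounded by consecutive long edges. The two long sides of a wide or narrow triangle bound a corner of size one, called a \textbf{tip}. Every other corner begins and ends with a base angle of such a triangle. It therefore exceeds $120^\circ$ and has size at least three. Counting base angles shows that exactly half of the corners of a finite patch are tips.

Give each narrow tip the \textbf{charge} $1.15$ and every other corner the charge $1.1$. For a finite union $P$ of patches, let $\omega(P)$ be $0.16^{\cE(P)}$ times the product of the charges of its corners. Equivalently, $\omega(P)$ is the product of the following weights over its wide triangles, narrow triangles, half-diamonds, and diamonds:
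\[
\omega_w=0.4\cdot1.1^2=0.484,\quad
\omega_n=0.16\cdot1.1\cdot1.15=0.2024,\quad
\omega_h=0.064,\quad\omega_d=0.004096 .
\]

\begin{lemma}\label{lem:patch}
The sum of $\omega$ over the finite complex patches on a given side of a given long edge is at most $0.0066$. The sum of $\omega$ over the possible finite unions of the patches containing the two roots is at most $0.018$.
\end{lemma}

\begin{proof}
Encode a patch by a breadth-first spanning tree of its faces, where adjacency is across straight and short edges. The proof of Lemma~\ref{lem:tiling} lists the possible faces across each edge. Let $G$ be the total weight of the nonempty subtrees that can be entered through a given short edge. A half-diamond entered in this way has a wide triangle as a child. Each further short edge carries either a subtree or nothing. Since
\[
\omega_n+2\omega_h\omega_w\cdot1.3+\omega_d\cdot1.3^3<0.292,
\]
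induction on the depth gives $G\le0.3$.

For the first claim, start the tree at the wide or narrow triangle on the given edge. Its only neighbor is a half-diamond or a diamond, and all the other neighbors of that face are its children. The sum is therefore at most
\[
\omega_w\omega_hG^2+\omega_n\bigl(2\omega_h\omega_wG+\omega_dG^3\bigr)<0.0028+0.0038 .
\]
For the second claim, grow a breadth-first forest from both roots. Their neighbors across the straight and the short edge are distinct, because these edges leave a reflex angle at $(1,0)$. The sum is at most
\[
\omega_w\bigl(\omega_w+\omega_h(1+G)^2\bigr)\cdot\omega_nG<0.287\cdot0.061<0.018.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Fix the union $P_0$ of the patches containing the roots. By Lemmas~\ref{lem:root} and~\ref{lem:patch}, it suffices to show that the contours with this $P_0$ satisfy $\sum0.16^{\cE(\gamma)}\le\omega(P_0)$. We reveal $X^\gamma$ one square or patch at a time, and we give the possible outcomes of each step scores that sum to at most one.

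\emph{The exploration.} Begin with $P_0$ revealed. At a vertex of a revealed patch, a \textbf{gap} is a maximal sector of unrevealed faces. It is bounded by long edges and has size at most seven. In a \textbf{round}, take the lexicographically first such vertex that has a gap, and go through its gaps in a fixed order. Fill each gap counterclockwise by revealing the square or the whole patch beyond its first edge. End the round at once if a complex patch is revealed. The exploration stops when no gap remains. Since $\supp\gamma$ is connected, all of $\gamma$ has then been revealed.

\emph{The scores.} Beyond the first edge of a gap lies a square, a wide rhombus, a narrow rhombus, or a complex patch. Each of the first three has only one possible position. A square uses size two. If the edge has an even direction, the narrow and wide rhombi use sizes one and three, respectively. If the direction is odd, these sizes are exchanged.

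Give a gap of size $k$, whose first direction has parity $i$, the weight $W^i_k$. Here $W^i_0=1$, $W^i_k=0$ for $k<0$, and for $k\ge1$,
\begin{align*}
W^0_k&=0.038\,W^1_{k-1}+W^0_{k-2}+0.213\,W^1_{k-3}+0.008,\\
W^1_k&=0.213\,W^0_{k-1}+W^1_{k-2}+0.038\,W^0_{k-3}+0.008 .
\end{align*}
Rounding up at each step gives the following upper bounds.
\begin{center}\small
\begin{tabular}{cccccccc}
\toprule
$k$&1&2&3&4&5&6&7\\
\midrule
$W^0_k$&0.046&1.017&0.306&1.091&0.573&1.232&0.861\\
$W^1_k$&0.221&1.018&0.484&1.093&0.764&1.235&1.076\\
\bottomrule
\end{tabular}
\end{center}
Suppose that the current gap has weight $W$, and let $W'$ be its weight after a square or rhombus is placed. Give a square, a rhombus $P$, and a complex patch $P$ the respective scores
\[
\frac{W'}{W},\qquad\frac{\omega(P)}{1.1}\cdot\frac{W'}{W},\qquad\frac{\omega(P)}{1.1}\cdot\frac{1.25}{W}.
\]
We have $\omega_w^2/1.1<0.213$, $\omega_n^2/1.1<0.038$, and $1.25\cdot0.0066/1.1<0.008$. By Lemma~\ref{lem:patch} and the recursion, the scores at each step sum to at most one. Let $\Pi(\gamma)$ be the product of the scores in the exploration of $\gamma$. The sequence of outcomes determines $\gamma$, and no such sequence is a proper prefix of another. Therefore
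\begin{equation}\label{eq:kraft}
\sum_\gamma\Pi(\gamma)\le1 .
\end{equation}

\emph{One round.} The gap weights telescope. Their contribution to the scores of a round is at least $1/M$, where $M$ is the product of $\max(1,W)$ over the gaps at the vertex when the round starts. We claim that $M\le1.25$, and that $M$ is at most the product of the charges of the patch corners already revealed at the vertex. There is at least one such corner. We distinguish cases by the total size of the gaps.
\begin{itemize}
\item If it is at most five, then $M\le\max(1.093,\,1.018^2)<1.1$.
\item If it is seven, there is a single gap, and $M\le1.076<1.1$.
\item If it is six, exactly two tips have been revealed. If they are not adjacent, then $M\le1.018\cdot1.093<1.1^2$. If they are adjacent, their first directions have opposite parities, so one of them is narrow. Then $M\le1.235<1.1\cdot1.15$.
\end{itemize}

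\emph{All rounds.} For the first round at each vertex, bound $M$ by the charges. Every later round at that vertex follows a round ended by a complex patch, and the factor $1.25$ in the score of that patch pays for it. No corner is charged twice. Moreover, each patch outside $P_0$ has an uncharged corner at the vertex from which it was revealed, and this corner pays for the divisor $1.1$ in its score. Hence
\[
\Pi(\gamma)\ge\frac{0.16^{\cE(\gamma)-\cE(P_0)}}{\text{product of the charges of }P_0}=\frac{0.16^{\cE(\gamma)}}{\omega(P_0)}.
\]
Together with \eqref{eq:kraft}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z2}]
Take $\beta_0=5\ln10$, $\theta'=1/240$, and $\theta=1/250$. By \eqref{eq:cost}, $e^{-\beta_0E}=10^{-\cE}$. Lemma~\ref{lem:root} gives $\theta'(2n+m)\le\cE/15$ and $E_0\ge3$. The function $x(e^{1/15}/1.6)^x$ decreases for $x\ge15$, and $1.6^{15}>1152$. By Proposition~\ref{prop:count}, the sum in \eqref{eq:criterion} is at most
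\[
\sum_{\gamma\in\cC^q/\bK_q}6\,\cE(\gamma)\Bigl(\frac{e^{1/15}}{1.6}\Bigr)^{\cE(\gamma)}0.16^{\cE(\gamma)}
\le\frac{90e}{1152}\cdot0.018<0.0039<\theta .
\]
So Theorem~\ref{thm:main} applies. The ten codes form one orbit under symmetries, so all of them are stable.
\end{proof}

\subsection{The triangular and hypercubic lattices}

In this subsection, $\bG$ is $\Z^d$ with $p:=2d+1$ prime, or $\bA_2$ with $d=2$ and $p:=7$. In lattice coordinates, $\cN$ is a subset of $\{-1,0,1\}^d$ that has $p$ elements and contains the vectors $\pm e_i$.

\begin{theorem}\label{thm:prime}
For these lattices, the conclusions of Theorem~\ref{thm:main} hold with $\beta_0=p\ln\bigl(23(11p)^d\bigr)$.
\end{theorem}

\begin{proof}
Use the translates of $[0,p)^d$ by $p\Z^d$ as cells. We first localize an argument of Szegedy \cite{Sz}. The $p$-fold convolution of $\one_\cN$ is congruent to $\one_{p\cN}$ modulo $p$. Suppose that $f_X=0$ on $K^{(2)}$. For every site $y\in K^{(1)}$,
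\[
\#\bigl(X\cap(y+p\cN)\bigr)\equiv\bigl(\one_\cN^{*(p-1)}*(1+f_X)\bigr)(y)=p^{p-1}\equiv0\pmod p .
\]
So the $p$ sites of $y+p\cN$ are all occupied or all vacant. It follows that $X$ agrees on $K^{(1)}$ with the $p\Z^d$-periodic extension of $X_K$. This extension has no excess on $K$, so it is a perfect code. In particular, every perfect code is $p\Z^d$-periodic. The codes are thus finite in number, and they all have density $1/p$.

Consider their cell system. Let $\gamma\in\cC^q$, and let $D$ be the support of $f_{X^\gamma}$, with $\ell:=\#D$. Every site of $D$ lies in an incorrect cell. We have just shown that every incorrect cell $K$ has a site of $D$ in $K^{(2)}$. As in the proof of Corollary~\ref{cor:general}, this gives $m(\gamma)\le n(\gamma)\le6^d\ell$. It also shows that $D$ is connected when we join sites whose cells are at most five apart. This graph has degree less than $\Delta:=(11p)^d$. Up to translation by $p\Z^d$, there are at most $p^d(e\Delta)^{\ell-1}/\ell$ choices for $D$.

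We have $f_{X^\gamma}=\one_\cN*(\one_{X^\gamma}-\one_{\oX^q})$. Convolution of finitely supported functions on $\Z^d$ has no zero divisors, so $f_{X^\gamma}$ determines $\gamma$. Furthermore, the convex hull of $D$ has that of $\cN$ as a Minkowski summand. It therefore has at least $2d$ vertices, and $\ell\ge2d$.

Put $\xi:=e^{-\beta_0/p}=1/(23\Delta)$. By \eqref{eq:excess}, the sum of $e^{-\beta_0E(\gamma)}$ over the contours with a given $D$ is at most $(\xi/(1-\xi))^\ell$. Take $\theta'=6^{-d}/3$ and $\theta=6^{-d}/4$. Since $e^2\Delta\,\xi/(1-\xi)<1/3$, the sum in \eqref{eq:criterion} is at most
\[
\frac{(6p)^d}{e\Delta}\sum_{\ell\ge2d}3^{-\ell}=\frac3{2e}\Bigl(\frac2{33}\Bigr)^d\le\theta.\qedhere
\]
\end{proof}

The perfect codes form a single orbit under symmetries for $\bA_2$ \cite{BKW}, $\Z^3$ \cite{HA}, and $\Z^5$ \cite{HH}. Their numbers are $14$, $56$, and $4224$ \cite[Table~1]{BHW}. Parts (iii) and (iv) of Theorem~\ref{thm:main} then give the last column of Table~\ref{tab}.

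\begin{remark}\label{rem:prime}
For $\Z^d$, the cell used in \cite{BHW} is also $[0,p)^d$. Take $\lfloor p/3\rfloor^d$ sites $y$ in it, spaced three apart, and occupy either $y$ or $y+e_1$ for each. Every such choice extends to a maximal independent set, so $\ln\kappa\ge\lfloor p/3\rfloor^d\ln2$. Replacing one point of a perfect code by its $2d$ neighbors costs energy $2d-1$, so $\tau\le(2d-1)/3^d<1$. By Remark~\ref{rem:compare}, the conditions of \cite{BHW} require $\beta_0>\lfloor p/3\rfloor^d$, even with the best Peierls constant.\hfill$\triangleleft$
\end{remark}

\end{document}
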